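\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\def\bbz{{\mathbb Z}}\def\bbq{{\mathbb Q}}\def\bbr{{\mathbb R}}
\def\bbc{{\mathbb C}}\def\bbp{{\mathbb P}}
\def\mk{{\mathcal K}}\def\md{{\mathcal D}}
\def\udim{\underline{\dim}\,}
\def\ra{\rightarrow}\def\ol{\overline}\def\nd{\noindent}
\def\ez{\varepsilon}\def\pt{\partial}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Derived categories and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional complex algebra of finite global
dimension. Call the classes of indecomposable objects of $\md^b(A)$
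its roots. Under mild conditions on the Euler form $q$ we prove a
dichotomy. Either the roots accumulate only in directions where
$q\le0$, or every primitive class with $q>0$ is a root. In the second
case every class is a root, provided there is an exceptional object.
If $A$ is triangular and $q$ is connected and non-negative of rank at
least three, then either every class is a root, or the nonzero images
of the roots modulo the radical form a root system of type $A$, $C$,
$D$, $E$ or $F$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Which dimension vectors belong to indecomposable objects? For a
Dynkin quiver they are the positive roots, by Gabriel \cite{Ga}.
Bernstein, Gelfand and Ponomarev \cite{BGP} explained this by
reflection functors, and Kac \cite{Kac} extended it to all quivers
without loops. Crawley-Boevey \cite{CB2} proved the analogue for
weighted projective lines. In these theorems the answer depends only
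on the Euler form $q$, and every indecomposable object has $q\le1$.

\subsection{}
Hall algebras turn the question into one about Lie algebras. After
the work of Ringel \cite{Rin} and Riedtmann \cite{Rie}, Peng and Xiao
\cite{PX} attached a Lie algebra to a 2-periodic triangulated
category. Xiao, Xu and Zhang \cite{XXZ} gave a construction by
constructible functions for every algebra $A$ of finite global
dimension (see also \cite{FLX}). Their Lie algebra is graded by the
Grothendieck group $K_0$, and its roots are the classes of the
indecomposable objects. They observed that zero can be such a class.

Beyond hereditary categories, these roots have been studied in
special families. Fu \cite{Fu} treated certain algebras of global
dimension two. Jim\'enez Gonz\'alez and Mr\'oz \cite[Theorem 5.16]{JM}
showed that a gentle algebra with positive Euler form gives a finite
root system, using the classification of its indecomposable
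complexes. For a general algebra no classification is available.

\subsection{}
The aim of this paper is to show that the roots nevertheless obey a
dichotomy.

Suppose first that the quiver of $A$ has no oriented cycles, and that
$q$ is connected and non-negative of rank at least three. Theorem D
says that there are only two possibilities.
\begin{itemize}
\item Modulo the radical of $q$, the nonzero roots form a finite root
system of type $A_r$, $D_r$, $E_r$, $C_r$ or $F_4$.
\item Every element of $K_0$ is the class of infinitely many
indecomposable objects, even up to shift.
\end{itemize}
In particular, a single indecomposable object with $q\ge3$ forces
every class to be a root. No assumption is made on the relations of
$A$ or on its representation type.

Theorem C allows indefinite forms and oriented cycles. It says that
either Kac's inequality holds asymptotically, or every primitive
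class with $q>0$ is a root. In the latter case one exceptional object
is enough to make every class a root.

\subsection{}
Section 2 fixes the notation. In Section 3 we show that two
indecomposable objects with negative Euler pairing can be joined,
after a shift, by a nonsplit triangle whose middle term has all its
summands in the span of the two classes (Theorem A). The use of
traces here is modelled on the criterion of Weil and Atiyah \cite{At}
for the existence of connections, and on its quiver version
\cite{CB1}.

Section 4 produces root strings (Theorem B). It combines the
classical action of $\mathfrak{sl}_2$ on functions on Grassmannians
(compare \cite{BLM}) with the torus argument of \cite{Rie}.
Reflections in exceptional objects are familiar in the 2-periodic
setting (see \cite{PX,CB2}). We need a version which works in one
degree at a time and allows higher self-extensions.

In Section 5 we deduce Theorems C and D. Section 6 applies them to
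the Lie algebras of \cite{XXZ}, and gives tests for the two cases and
examples.

\subsection{}
Three questions are left open. For an indefinite form, the first case
of Theorem C bounds the roots but does not list them. Forms with at
most one positive square are not covered. Finally, we do not know
whether the type $F_4$ occurs.

\section{Roots of derived categories}

\subsection{Categories of complexes}
Let $A$ be a basic finite dimensional $\bbc$-algebra of finite global
dimension. Let $e_1,\dots,e_n$ be a complete set of primitive
orthogonal idempotents and $S_1,\dots,S_n$ the simple modules. Their
classes $s_1,\dots,s_n$ form a basis of $K_0$.

Let $\mk^b\simeq\md^b(A)$ be the homotopy category of bounded
complexes of finitely generated projective modules. Let $\mk_2$ be
the homotopy category of 2-periodic complexes of such modules.
\emph{Throughout, $\mk$ denotes $\mk^b$. If the quiver of $A$ has no
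oriented cycles, it may also denote $\mk_2$.} Degrees run over $\bbz$
in the first case and over $\bbz/2$ in the second. Both categories
are triangulated and Krull--Schmidt.

We write $\hom(X,Y)=\dim\Hom_{\mk}(X,Y)$ and
$$h(X,Y)=\sum_k\hom(X,Y[k])<\infty .$$
The class of $X$ is $\udim X=\sum_k(-1)^k[X^k]\in K_0$. The Euler
form satisfies
$$\langle\udim X,\udim Y\rangle=\sum_k(-1)^k\hom(X,Y[k]).$$
Put $q(\alpha)=\langle\alpha,\alpha\rangle$ and
$(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$.

\subsection{Roots}
\begin{Definition}
A \emph{root} is the class of an indecomposable object of $\mk$. The
set of roots is denoted by $\Delta$.
\end{Definition}

Shifting shows that $\Delta=-\Delta$. An object $S$ is a \emph{rigid
brick} if $\End S=\bbc$ and $\Hom(S,S[1])=0$. It is
\emph{exceptional} if $h(S,S)=1$. By the no loop theorem \cite{Ig},
every $S_i$ is a rigid brick of $\mk^b$. If the quiver has no
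oriented cycles, then $S_i$ is exceptional, and so is the 2-periodic
complex obtained by folding its projective resolution. So in all
cases $s_i$ and $-s_i$ are classes of rigid bricks.

For objects $X,Y$ we set
$$m(X,Y)=\hom(X,Y[1])-\hom(Y,X).$$
Then
\begin{equation}\label{euler}
-(\udim X,\udim Y)=\sum_{k\ \mathrm{even}}\bigl(m(X,Y[k])+m(Y[k],X)\bigr).
\end{equation}

\section{Extensions inside a subspace of the Grothendieck group}

\subsection{Traces}
Let $\lambda:K_0\ra\bbc$ be additive. For a graded $A$-linear
endomorphism $a$ of degree $0$ of a complex $X$, not necessarily a
chain map, put
$$\tr_\lambda(a)=\sum_k(-1)^k\sum_i\lambda(s_i)\tr(a\mid e_iX^k),
\qquad \pt a=da-ad.$$
If $u:Y\ra X$ and $v:X\ra Y$ have degrees $-1$ and $1$, then
\begin{equation}\label{super}
\tr_\lambda(uv)+\tr_\lambda(vu)=0.
\end{equation}
The trace of a chain map can be computed on cohomology. It therefore
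defines a linear form on $\End_{\mk}X$ which vanishes on nilpotent
elements. Its value on the projection onto a direct summand $Z$ is
$\lambda(\udim Z)$.

\begin{Lemma}\label{lift}
Let $X$ be indecomposable with $\lambda(\udim X)=0$. There is a
linear form $y_X$ on the graded $A$-linear endomorphisms of $X$ of
degree $1$ such that $\tr_\lambda(a)=y_X(\pt a)$ for all $a$ of
degree $0$.
\end{Lemma}
\begin{proof}
Every element of $\End_{\mk}X$ is a scalar plus a nilpotent element.
Hence $\tr_\lambda$ vanishes on the kernel of $\pt$.
\end{proof}

\subsection{}
We have the following result.

\bigskip
\nd{\bf Theorem A} {\em Let $V$ be a subspace of $K_0\otimes\bbq$.
\begin{enumerate}
\item Let $X,Y$ be indecomposable objects with classes in $V$ and
$m(X,Y)>0$. Then there is a triangle
$Y\ra L\ra X\xrightarrow{\xi}Y[1]$ with $\xi\ne0$ such that every
direct summand of $L$ has its class in $V$.
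\item Every sum of roots lying in $V$ can be written as
$\delta_1+\dots+\delta_t$, with $t\ge0$, $\delta_j\in\Delta\cap V$
and $(\delta_j,\delta_l)\ge0$ for $j\ne l$.
\end{enumerate}}

\begin{proof}
(1) Since $\bbc$ has infinite dimension over $\bbq$, we can choose
$\lambda$ with kernel $V\cap K_0$. Let $y_X,y_Y$ be as in Lemma
\ref{lift}. A morphism $X\ra Y[1]$ is represented by a map
$\xi:X\ra Y$ of degree $1$ with $d\xi+\xi d=0$. For such a $\xi$ and
a chain map $g:Y\ra X$, define
$$B(g,\xi)=y_X(g\xi)-y_Y(\xi g).$$
If $g=du+ud$, then $g\xi=\pt(u\xi)$ and $\xi g=-\pt(\xi u)$. In this
case $B(g,\xi)=0$ by \eqref{super}. So $B(-,\xi)$ is a linear form on
$\Hom_{\mk}(Y,X)$, and it depends linearly on $\xi$.

Let $\xi$ run over a linear space of representatives for
$\Hom_{\mk}(X,Y[1])$. Since $m(X,Y)>0$, some nonzero $\xi$ in this
space has $B(-,\xi)=0$. The middle term of its triangle is
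$$L=\Bigl(Y\oplus X,\ \begin{pmatrix}d&\xi\\0&d\end{pmatrix}\Bigr).$$
Let $\phi=\left(\begin{smallmatrix}a&c\\g&b\end{smallmatrix}\right)$
be a chain endomorphism of $L$. Then $g$ is a chain map,
$\pt a=-\xi g$ and $\pt b=g\xi$. Thus
$$\tr_\lambda(\phi)=\tr_\lambda(a)+\tr_\lambda(b)=B(g,\xi)=0.$$
Applied to projections, this shows that $\lambda$ vanishes on the
class of every direct summand of $L$.

(2) Let $\gamma$ be such a sum. Among the objects $M$ of class
$\gamma$ whose indecomposable summands all have their classes in $V$,
choose one with $h(M,M)$ minimal. Suppose that $M=X\oplus Y\oplus N$
with $X,Y$ indecomposable and $(\udim X,\udim Y)<0$. An even shift of
$Y$ changes neither the class of $M$ nor $h(M,M)$. So by
\eqref{euler}, after exchanging $X$ and $Y$ if necessary, we may
assume $m(X,Y)>0$.

Take $L$ as in (1) and put $M'=L\oplus N$. The function $h$ is
subadditive on triangles in each variable. Moreover
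$h(X,L)<h(X,X\oplus Y)$, since the connecting map sends $1_X$ to
$\xi\ne0$. Hence
$$h(M',M')\le h(M,M')<h(M,M),$$
a contradiction. So the classes of the indecomposable summands of $M$
have the required property.
\end{proof}

\section{Constructible functions and root strings}

\subsection{Grassmannians}
Let $Z\ne0$ and $S$ be objects of $\mk$, and put $K=\Hom(Z,S[1])$.
We call a subspace $U\subseteq K$ \emph{split} if it is stable under
an idempotent of $\End Z$ other than $0$ and $1$.

\begin{Lemma}\label{sl2}
Let $W\subseteq K$ be a nonsplit subspace, and let
$0\le r\le\dim K-2\dim W$. Then $W$ lies in a nonsplit subspace of
dimension $\dim W+r$.
\end{Lemma}
\begin{proof}
For a constructible function $\varphi$ on the union of the
Grassmannians of $K$, put
$$(\mathsf e\varphi)(U)=\int_{U'\subset U}\varphi(U'),\qquad
(\mathsf f\varphi)(U)=\int_{U'\supset U}\varphi(U').$$
Here the inclusions have codimension one, and the integrals are taken
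with respect to the Euler characteristic. A subspace $U''\ne U$ has
the same coefficient in $(\mathsf{ef}\varphi)(U)$ and in
$(\mathsf{fe}\varphi)(U)$. The coefficients of $U$ itself are
$\chi(\bbp(U^*))$ and $\chi(\bbp(K/U))$. Therefore
$$((\mathsf{ef}-\mathsf{fe})\varphi)(U)=(2\dim U-\dim K)\varphi(U).$$
We obtain a weight module for $\mathfrak{sl}_2$ on which $\mathsf e$
and $\mathsf f$ are nilpotent. It is a sum of finite dimensional
simple modules. In particular $\mathsf e^r$ is injective on the
functions on the Grassmannian containing $W$.

Let $\varphi$ be $\Aut Z$-invariant and zero on the split subspaces.
We claim that $\mathsf e\varphi$ has the same two properties. The
invariance is clear. Let $U$ be stable under a nontrivial idempotent
$p$. Then the torus $\{tp+1-p\mid t\in\bbc^*\}$ acts on the
hyperplanes of $U$. The integral defining $(\mathsf e\varphi)(U)$
equals the integral over the fixed points. These are split, so the
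integral is zero.

Now take for $\varphi$ the characteristic function of the orbit of
$W$. Some $U$ has $(\mathsf e^r\varphi)(U)\ne0$. It is nonsplit and
contains a translate of $W$. A translate of $U$ is the required
subspace.
\end{proof}

\subsection{Extensions by a rigid brick}
\begin{Prop}\label{brick}
Let $S$ be a rigid brick, and let $X$ be an indecomposable object
which is not a shift of $S$. If $1\le r\le m(X,S)$, there is a
triangle
$$S^r\ra L\ra X\ra S^r[1]$$
with $L$ indecomposable. Dually, if $1\le r\le m(S,X)$, there is a
triangle $X\ra L\ra S^r\ra X[1]$ with $L$ indecomposable.
\end{Prop}
\begin{proof}
We prove the first statement. The same proof in the opposite category
gives the second.

Let $l=\hom(S,X)$. A basis of $\Hom(S,X)$ gives a triangle
$$S^l\ra X\ra Z\xrightarrow{w}S^l[1].$$
We have $Z\ne0$, and $\Hom(S,Z)=0$ because $S$ is a rigid brick. The
map $\Hom(S,S^l)\ra\Hom(S,X)$ is injective. So every map $S[1]\ra Z$
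is killed by $w$ and lifts to $X$. It follows that $S[1]$ is not a
direct summand of $Z$.

The components of $w$ are linearly independent, since $S$ is not a
direct summand of $X$. They span a subspace $W$ of $K=\Hom(Z,S[1])$,
and $K/W\cong\Hom(X,S[1])$. Thus
$$\dim K-2\dim W=m(X,S).$$

For any subspace $U\subseteq K$, complete the canonical map to a
triangle
$$U^*\otimes S\ra L_U\ra Z\ra U^*\otimes S[1].$$
Then $L_W\cong X$. We claim that $L_U$ is indecomposable if and only
if $U$ is nonsplit.

If $U$ is split, the triangle is the direct sum of two triangles with
nonzero third terms. Both middle terms are nonzero, because $S[1]$ is
not a summand of $Z$. For the same reason $L_U$ is never zero.

Conversely, let $U$ be nonsplit. Then its stabilizer $\Gamma$ in
$\End Z$ is a local algebra. Let $\Theta$ be the algebra of
endomorphisms $(a,\phi,b)$ of the triangle. The component $b$ lies in
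$\Gamma$ and determines $a$. The kernel of $\Theta\ra\Gamma$ consists
of triples $(0,\phi,0)$, and the product of two such triples is zero.
So $\Theta$ has no nontrivial idempotents and is local. Since
$\Hom(S,Z)=0$, the map $\Theta\ra\End L_U$ is surjective. This proves
the claim.

Now $W$ is nonsplit. By Lemma \ref{sl2} there is a nonsplit
$U\supseteq W$ with $\dim U/W=r$. The octahedral axiom gives a
triangle $S^r\ra L_U\ra L_W\ra S^r[1]$.
\end{proof}

\subsection{}
For an exceptional object $E$, put $\nu_E(X)=h(X,E)+h(E,X)$. Clearly
\begin{equation}\label{nu}
\nu_E(X)\ge|(\udim X,\udim E)|.
\end{equation}

\bigskip
\nd{\bf Theorem B} {\em Let $X$ be an indecomposable object of class
$\alpha$.
\begin{enumerate}
\item Let $s$ be the class of a rigid brick. If $(\alpha,s)<0$ and
$\alpha\ne\pm s$, then $\alpha+s$ is a root.
\item Let $E$ be an exceptional object of class $\ez$, and assume
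that $X$ is not a shift of $E$. For $0\le r\le-(\alpha,\ez)$ there is
an indecomposable object $X'$ of class $\alpha+r\ez$ with
$\nu_E(X')=\nu_E(X)$.
\end{enumerate}
In particular, the whole string from $\alpha$ to
$\alpha-(\alpha,\ez)\ez$ lies in $\Delta\cup\{0\}$.}

\begin{proof}
Part (1) follows from \eqref{euler} and Proposition \ref{brick}.

For (2), let $E^r\ra L\ra X\xrightarrow{\xi}E^r[1]$ be a triangle
with $L$ indecomposable. The triangulated subcategory generated by
$E$ consists of the direct sums of shifts of $E$. It does not contain
$X$, so it does not contain $L$. Hence the components of $\xi$ are
linearly independent, and $\Hom(E^r,E)\ra\Hom(X,E[1])$ is injective.
The map $\Hom(E,X[-1])\ra\Hom(E,E^r)$ is zero, since $E[1]$ is not a
summand of $X$. The long exact sequences now give
$$\hom(L,E[1])=\hom(X,E[1])-r,\qquad \hom(E,L)=\hom(E,X)+r.$$
All the other numbers $\hom(-,E[k])$ and $\hom(E[k],-)$ agree on $L$
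and on $X$.

So passing from $X$ to $L$ preserves $\nu_E$. In the sum
\eqref{euler} for $Y=E$, it changes only the term $m(X,E)$. The
analogous statements hold for the even shifts of $E$ and for the dual
triangles. We may therefore apply Proposition \ref{brick} to the
positive terms of \eqref{euler} one after another. Their sum is at
least $-(\alpha,\ez)$, which proves (2).

The last assertion follows by using $E$ or $E[1]$. It is clear if $X$
is a shift of $E$.
\end{proof}

\section{The dichotomy}

\subsection{}
Let $\rad q$ be the radical of $(-,-)$. We write $\ol\alpha$ for the
image of $\alpha$ in the lattice $\ol K_0=K_0/\rad q$. The function
$$\|\alpha\|=\max_i|(\alpha,s_i)|$$
induces a norm on $\ol K_0\otimes\bbr$. We write $|\alpha|$ for the
largest absolute value of a coordinate of $\alpha$ in the basis
$s_1,\dots,s_n$. A class is \emph{primitive} if its coordinates have
greatest common divisor $1$.

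We call $q$ \emph{connected} if the graph on $\{1,\dots,n\}$ with an
edge $ij$ whenever $(s_i,s_j)\ne0$ is connected. Consider the
following condition.
\begin{itemize}
\item[(H)] We have $n\ge3$, the form $q$ is connected, and $q$ is
positive definite on some plane.
\end{itemize}
If the quiver has no oriented cycles, the last requirement holds as
soon as $|(s_i,s_j)|\le1$ for one pair $i\ne j$.

The two main theorems of the paper are the following.

\bigskip
\nd{\bf Theorem C} {\em Assume {\rm(H)}. Then exactly one of the
following holds.
\begin{enumerate}
\item[(I)] For every $\eta>0$, all roots $\alpha$ with $\|\alpha\|$
large enough satisfy $q(\alpha)\le\eta\|\alpha\|^2$.
\item[(II)] Every primitive class $\gamma$ with $q(\gamma)>0$ is a
root.
\end{enumerate}
Suppose that {\rm(II)} holds and that $\mk$ has an exceptional
object. Then every element of $K_0$, including zero, is the class of
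infinitely many indecomposable objects, no two of which are shifts of
each other.}

\bigskip
\nd{\bf Theorem D} {\em Suppose that the quiver of $A$ has no
oriented cycles, that $q$ is connected and non-negative, and that
$\ol K_0$ has rank $r\ge3$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] The nonzero elements $\ol\alpha$ with $\alpha\in\Delta$
form a root system of type $A_r$, $D_r$, $E_r$, $C_r$ or $F_4$. In
particular $q\le2$ on $\Delta$.
\item[(b)] Every element of $K_0$ is the class of infinitely many
indecomposable objects, no two of which are shifts of each other.
\end{enumerate}}

\subsection{}
In this subsection we assume (H). We first show that a long root lies
near a large cube of roots.

\begin{Lemma}\label{cube}
For every positive integer $\rho$ there is a constant $R$ with the
following property. For each root $\alpha$ with $\|\alpha\|\ge R$
there is a class $\alpha'$ such that $|\alpha'-\alpha|\le R$, and
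$\alpha'+\delta\in\Delta$ whenever $|\delta|\le\rho$.
\end{Lemma}
\begin{proof}
Let $c=\max_{i,j}|(s_i,s_j)|$. Adding $\pm s_i$ to a class changes
each of its pairings with the $s_j$ by at most $c$. If $\beta$ is a
root with $|(\beta,s_i)|>c$, then $\beta\ne\pm s_i$. By Theorem B(1)
we may then add to $\beta$ that one of $\pm s_i$ which pairs
negatively with it, and obtain a root. Call this a step at $i$.

Let $M>c$ be an integer. Suppose that a root $\beta$ has
$|(\beta,s_i)|\ge(2c+1)M$ for all $i$ in a nonempty proper set $I$ of
indices. Choose $i\in I$ and $j\notin I$ with $(s_i,s_j)\ne0$. If
$|(\beta,s_j)|<M$, make $2M$ steps at $i$; they all have the same
sign. Otherwise make no steps. In both cases we reach a root $\beta'$
with $|(\beta',s_l)|\ge M$ for all $l\in I\cup\{j\}$.

Put $M_0=(2\rho n+2)c$ and let $\|\alpha\|\ge(2c+1)^nM_0$. Repeating
this construction, we reach in a bounded number of steps a root
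$\beta$ with $|(\beta,s_i)|\ge M_0$ for all $i$. Choose signs
$\sigma_i$ with $(\beta,\sigma_is_i)<0$. Then all the classes
$\beta+\sum k_i\sigma_is_i$ with $0\le k_i\le2\rho$ are reached by
further steps. We take $\alpha'=\beta+\rho\sum\sigma_is_i$.
\end{proof}

Let $\Omega$ be the set of nonzero limits in $\ol K_0\otimes\bbr$ of
sequences $t_k\ol\alpha_k$, where $\alpha_k\in\Delta$, $t_k>0$ and
$t_k\ra0$. It is closed in the set of nonzero vectors. For a vector
$u$, let
$$C(u)=\{v\mid q(u)>0,\ (u,v)^2<4q(u)q(v)\}.$$
Thus $v\in C(u)$ means that $u$ and $v$ span a positive definite
plane.

\begin{Prop}\label{key}
Let $u\in\Omega$, and let $\gamma$ be a primitive class with
$\ol\gamma\in C(u)$. Then $\gamma$ is a root.
\end{Prop}
\begin{proof}
Suppose that it is not. There is a constant $b$ with the following
property: on every plane close enough to $\bbr u+\bbr\ol\gamma$, the
form $q$ is positive definite, and $q(v)\le q(\gamma)$ implies
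$\|v\|\le b$. Let $F$ be the finite set of $v\in\ol K_0$ with
$\|v\|\le b$, and let $N$ be its cardinality.

Choose a nonzero $\omega\in K_0$ as follows. If $\rad q\ne0$, take
$\omega\in\rad q$. If $\rad q=0$, take $\omega$ outside all the
subspaces $\bbq\gamma+\bbq v$ with $v\in F$. This is possible because
$n\ge3$.

By Lemma \ref{cube} there are classes $\alpha$, with $\|\alpha\|$
arbitrarily large and with the direction of $\ol\alpha$ arbitrarily
close to that of $u$, such that
$$\beta_j=\alpha+j\omega\quad\text{and}\quad\beta_j+\gamma
\qquad(0\le j\le N)$$
are all roots. For such an $\alpha$, each plane
$V_j=\bbq\beta_j+\bbq\gamma$ maps isomorphically onto a plane close
to $\bbr u+\bbr\ol\gamma$.

The class $\gamma=(\beta_j+\gamma)+(-\beta_j)$ is a sum of roots in
$V_j$. By Theorem A it is a sum of roots in $V_j$ with pairwise
non-negative products. Each summand $\delta$ then has
$q(\delta)\le q(\gamma)$. If all summands lay in $\bbq\gamma$, they
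would be integer multiples of $\gamma$, with no two of opposite sign.
One of them would then equal $\gamma$. So some summand $\delta_j$
lies outside $\bbq\gamma$. We have $V_j=\bbq\gamma+\bbq\delta_j$ and
$\ol\delta_j\in F$.

There are indices $j\ne l$ with $\ol\delta_j=\ol\delta_l$. If
$\rad q=0$, then $V_j=V_l$ contains $\omega$, against the choice of
$\omega$. If $\rad q\ne0$, then $\ol\beta_j=\ol\beta_l=\ol\alpha$.
Hence
$$\beta_j=x\gamma+y\delta_j,\qquad\beta_l=x\gamma+y\delta_l$$
with the same rational numbers $x,y$. Now
$(j-l)\omega=y(\delta_j-\delta_l)$, and $\delta_j-\delta_l$ is a
nonzero integral vector. So $|y|\le N|\omega|$. Thus $\ol\alpha$ has
distance at most $bN|\omega|$ from the line $\bbr\ol\gamma$. This is
false for large $\|\alpha\|$, since $u\notin\bbr\ol\gamma$.
\end{proof}

\subsection{}
For Theorem D we need a statement about lattices. Let $\Phi$ be an
irreducible simply laced root system of rank $r\ge3$, and $\Lambda$
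its root lattice. We normalize $q(\alpha)=\frac12(\alpha,\alpha)$ so
that $\Phi=\{\alpha\in\Lambda\mid q(\alpha)=1\}$.

\begin{Prop}\label{lattice}
Let $D=-D$ be a finite subset of $\Lambda$ containing $\Phi$. Assume
the following.
\begin{itemize}
\item[(S)] For $\alpha\in D$ and $s\in\Phi$, the string from $\alpha$
to $\alpha-(\alpha,s)s$ lies in $D$.
\item[(G)] For $\alpha,\beta\in D$, the vector $\alpha+\beta$ is a
sum of elements of $D\cap(\bbq\alpha+\bbq\beta)$ with pairwise
non-negative products.
\end{itemize}
Then $D\setminus\{0\}$ is $\Phi$, or a root system of type $C_r$ or
$F_4$.
\end{Prop}
\begin{proof}
Fix simple roots, and write $\mu\le\nu$ if $\nu-\mu$ is a sum of
simple roots. By (S), the set $D$ is stable under the Weyl group.
Also by (S), if $\mu$ is dominant and $\mu\le\nu\in D$, then
$\mu\in D$ (see the proof of \cite[13.4, Lemma B]{Hu}). The hypotheses
pass to the intersection of $D$ with the lattice of a parabolic
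subsystem.

{\em Step 1.} Let $\alpha,\beta\in D$ be a basis of
$\Lambda\cap(\bbq\alpha+\bbq\beta)$ with $(\alpha,\beta)<0$. We claim
that $x\alpha+y\beta\in D$ for some integers $x,y\ge1$. Indeed, the
summands given by (G) span a sector of angle at most $\pi/2$ which
contains $\alpha+\beta$. If none of them lay strictly between
$\alpha$ and $\beta$, this sector would contain both $\alpha$ and
$\beta$, which is impossible.

If moreover $\alpha\ge0$, $\beta\ge0$ and $\alpha+\beta$ is dominant,
it follows that $\alpha+\beta\in D$.

{\em Step 2. The set $D$ contains no vector $s+s'$ with $s,s'\in\Phi$
and $(s,s')=1$.} Such a vector lies in a parabolic subsystem of type
$A_3$. Its lattice is $\{(x,y,z)\in\bbz^3\mid x+y+z\text{ even}\}$,
and the part of $D$ in this lattice is stable under all signed
permutations. So we would have $(2,1,1)\in D$.

Here $(x,y,z)$ is dominant if $x\ge y\ge|z|$, and it is $\ge0$ if
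$x\ge0$ and $x+y\ge|z|$. For $k\ge1$ and $l\ge2$ consider the sums
\begin{align*}
(1,2k,1)+(2k,-1,-1)&=(2k+1,2k-1,0),\\
(1,3,0)+(2,-1,1)&=(3,2,1),\\
(l,1-l,-1)+(l-1,l,1)&=(2l-1,1,0).
\end{align*}
In each line the two summands are $\ge0$, have product $-1$, and have
coprime $2\times2$ minors. Their sum is dominant. So Step 1 applies
whenever both summands lie in $D$.

From $(2,1,1)$ the three lines give in turn $(3,1,0)$, $(3,2,1)$ and
$(5,1,0)$. Since $(4,1,1)\le(5,1,0)$, we get $(4,1,1)\in D$. Now
suppose $(2k,1,1)\in D$. The first line gives $(2k+1,2k-1,0)$, and
hence $(2k,2k-1,1)$. The third line gives $(4k-1,1,0)$, and hence
$(4k-2,1,1)$. Starting from $k=2$ we obtain infinitely many elements
of $D$, a contradiction.

{\em Step 3. The vectors with $q=2$.} In type $A_4$ these form one
orbit. If this orbit lay in $D$, Step 1 would apply to
$$(1,1,-1,-1,0)+(1,-1,1,0,-1)=(2,0,0,-1,-1),$$
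against Step 2. So no vector of $D$ with $q=2$ lies in the lattice of
a parabolic subsystem of type $A_4$.

In types $A_r$ with $r\ge4$ and $E_r$, the vectors with $q=2$ form one
orbit, which is thus excluded. In type $D_r$ with $r\ge5$ there are
two orbits, and only that of $(2,0,\dots,0)$ remains. In type
$A_3=D_3$ there is only this orbit. In type $D_4$ there are three
orbits, permuted by triality. So if $\nu\in D$ has $q(\nu)=2$, then
$\Phi$ has type $D_r$ and $\nu=2f_1$, for an orthonormal basis
$f_1,\dots,f_r$ with $\Phi=\{\pm f_i\pm f_j\mid i\ne j\}$.

{\em Step 4. We have $q\le2$ on $D$.} Otherwise choose $\mu\in D$
with $q(\mu)\ge3$ minimal. Write $\mu$ as a sum of as few elements of
$\Phi$ as possible. These have pairwise non-negative products, so any
one of them, say $s$, has $(\mu,s)\ge2$. Then $\nu=\mu-s$ lies in
$D$, and $(\nu,s)\ge0$ and $1\le q(\nu)\le2$.

If $q(\nu)=1$, then $\nu=s$ by Step 2. Choose $s'\in\Phi$ with
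$(s,s')=1$. By (S) we get $s+(s-s')\in D$, against Step 2.

If $q(\nu)=2$, then in suitable coordinates $\mu=2f_1+f_2+f_3$ or
$\mu=3f_1+f_2$. In the second case (S) lets us subtract $f_1-f_3$. In
both cases $(f_1+f_2)+(f_1+f_3)\in D$, against Step 2.

{\em Step 5.} It follows that $D\setminus\{0\}$ is the union of
$\Phi$ and some of the orbits left in Step 3. One orbit gives $C_r$,
and the three orbits in type $D_4$ give $F_4$. If $D$ contains two of
these three orbits, we may assume that it contains $(2,0,0,0)$ and
$(-1,1,1,1)$. By Steps 1 and 4 it then contains their sum
$(1,1,1,1)$, which lies in the third orbit.
\end{proof}

\subsection{}
We can now prove Theorems C and D.

\bigskip
\nd{\bf Proof of Theorem C:} Let $P$ be the set of
$v\in\ol K_0\otimes\bbr$ with $q(v)>0$. It is connected, because $q$
has at least two positive squares. For the same reason $C(u)$ is a
nonempty open cone in $P$ for every $u\in P$. By compactness of the
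unit sphere, (I) says exactly that $\Omega\cap P=\emptyset$.

Suppose that an open cone $C\subseteq P$ has the property that all
primitive classes with image in $C$ are roots. Then
$C\subseteq\Omega$. Indeed, every ray of $C$ is a limit of pairwise
distinct rational rays of $C$. Each of these contains the image of a
primitive class, and distinct lattice points tend to infinity. Taking
$C=P$, we see that (II) excludes (I).

Now assume that (I) fails. By Proposition \ref{key} and the last
paragraph, $C(u)\subseteq\Omega$ for every $u\in\Omega\cap P$. If
$v\in C(u)$, it follows that $u\in C(v)\subseteq\Omega$. So the
nonempty set $\Omega\cap P$ is open in $P$. It is also closed, and
hence $P\subseteq\Omega$. Given a primitive $\gamma$ with
$q(\gamma)>0$, apply Proposition \ref{key} to any
$u\in C(\ol\gamma)$. This proves (II).

Finally, assume (II), and let $E$ be an exceptional object of class
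$\ez$. Since $q(\ez)=1$, the class $\ez$ is primitive. Let
$\gamma\in K_0$. It suffices to show that $\gamma-N\ez$ is a root for
infinitely many $N>0$. Indeed, for large such $N$, Theorem B(2) with
$r=N$ and \eqref{nu} give an indecomposable object $X'$ of class
$\gamma$ with
$$\nu_E(X')\ge2N-(\gamma,\ez),$$
and $\nu_E$ is invariant under shifts.

If $\gamma\notin\bbz\ez$, then $\gamma-N\ez$ is primitive for all $N$
in an arithmetic progression, and $q(\gamma-N\ez)>0$ for large $N$.
So (II) applies. In particular all classes outside $\bbz\ez$ are
roots.

Now let $\gamma\in\bbz\ez$. Since $q$ is connected, there is a class
$s=\pm s_i$ outside $\bbz\ez$ with $(\ez,s)>0$. The class $-N\ez-s$
is a root, and it pairs negatively with $s$ for large $N$. By Theorem
B(1), $-N\ez$ is a root for all large $N$.\hfill$\square$

\bigskip
\nd{\bf Proof of Theorem D:} Condition (H) holds and the simple
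modules are exceptional. So case (II) of Theorem C gives (b).

Assume that we are in case (I), and let $D$ be the image of
$\Delta\cup\{0\}$ in $\ol K_0$. It is finite, since $q$ is positive
definite on $\ol K_0$. The vectors $\ol s_i$ have $q=1$ and generate
$\ol K_0$. Their orbits under the group generated by their reflections
form a simply laced root system $\Phi$ with root lattice $\ol K_0$.
It is irreducible because $q$ is connected.

By Theorem B, the set $D$ is stable under these reflections and
satisfies (S) for each $\ol s_i$. So it contains $\Phi$ and satisfies
(S) for all of $\Phi$. Theorem A(2), applied to the preimage of the
span of two elements of $D$, gives (G). Now (a) follows from
Proposition \ref{lattice}.\hfill$\square$

\section{Lie algebras and examples}

\subsection{}
The Lie algebra constructed in \cite{XXZ} has the form
$$\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\in K_0}\mathfrak n_\alpha.$$
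Here $\mathfrak n_\alpha$ is the space of invariant constructible
functions supported on the indecomposable objects of $\mk_2$ of class
$\alpha$. Characteristic functions of distinct orbits are linearly
independent. So Theorems C and D, applied to $\mk=\mk_2$, give the
following.

\begin{Cor}
Assume {\rm(H)}, and that the quiver of $A$ has no oriented cycles.
Then either $\mathfrak n_\alpha$ is infinite dimensional for every
$\alpha\in K_0$, or the roots of $\mathfrak g$ satisfy {\rm(I)}. In
the second case, if $q$ is non-negative of rank at least three, their
nonzero images in $\ol K_0$ form a root system of type $A$, $C$, $D$,
$E$ or $F$.
\end{Cor}

In particular (I) holds for these algebras whenever no indecomposable
object has class zero. This is the properness condition of \cite{PX}.

\subsection{}
Often a single vector decides between the two cases.

\begin{Cor}
Assume {\rm(H)}. Suppose that $\mk$ has three exceptional objects
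whose classes $\ez_1,\ez_2,\ez_3$ have as Gram matrix the Cartan
matrix of type $A_3$. If $2\ez_1$ is a root, then every class is a
root.
\end{Cor}
\begin{proof}
Let $\Lambda$ be the lattice spanned by the $\ez_i$. The root lattice
$A_3$ has no proper even overlattice, so
$\Lambda=K_0\cap\bbq\Lambda$. By Theorems A and B, the set
$D=(\Delta\cup\{0\})\cap\Lambda$ satisfies (S) and (G). It contains a
vector with $q=4$, so it is infinite by Proposition \ref{lattice}.
Since $q$ is positive definite on $\Lambda$, case (I) is excluded.
\end{proof}

The next test uses only the quiver and the relations.

\begin{Cor}\label{quot}
Assume {\rm(H)}. Suppose that a path algebra $\bbc Q'$ is a quotient
of $A$, and that $Q'$ has a positive imaginary root $\delta$ on which
the Euler form $q$ of $A$ is positive. Then {\rm(II)} holds for
$\md^b(A)$.
\end{Cor}
\begin{proof}
By Kac's theorem \cite{Kac}, every positive multiple of $\delta$ is
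the dimension vector of an indecomposable $\bbc Q'$-module, hence of
an indecomposable $A$-module. This excludes (I).
\end{proof}

\subsection{}
Let $\Gamma_a$ be the algebra with arrows $1\ra2\ra3$, whose composite
is zero, and with $a$ further arrows $1\ra3$. It has global dimension
two, and
$$q(x)=x_1^2+x_2^2+x_3^2-x_1x_2-x_2x_3-(a-1)x_1x_3.$$

For $a=1$ the form is positive of type $A_3$. The algebra is gentle,
so $\md^b(\Gamma_1)$ has finitely many roots by \cite[Theorem
5.16]{JM}. One of them is $(1,0,1)$, which has $q=2$. So Theorem D
gives the root system $C_3$.

For $a=2$ the Kronecker algebra is a quotient, and $q(1,0,1)=1$. By
Corollary \ref{quot} and Theorem C, every vector of $\bbz^3$ is the
class of infinitely many indecomposable complexes. The same $q$ is
the Euler form of a tame hereditary algebra of type $\widetilde A_2$,
whose roots all have $q\le1$. So the quadratic form $q$ alone does
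not decide between the two cases.

\begin{thebibliography}{XXZ}

\bibitem[At]{At} M. F. Atiyah, Complex analytic connections in fibre
bundles, Trans. Amer. Math. Soc. 85 (1957), 181--207.

\bibitem[BGP]{BGP} I. N. Bernstein, I. M. Gelfand and V. A.
Ponomarev, Coxeter functors and Gabriel's theorem, Russian Math.
Surveys 28 (1973), 17--32.

\bibitem[BLM]{BLM} A. A. Beilinson, G. Lusztig and R. MacPherson, A
geometric setting for the quantum deformation of $GL_n$, Duke Math.
J. 61 (1990), 655--677.

\bibitem[CB1]{CB1} W. Crawley-Boevey, Geometry of the moment map for
representations of quivers, Compositio Math. 126 (2001), 257--293.

\bibitem[CB2]{CB2} W. Crawley-Boevey, Kac's theorem for weighted
projective lines, J. Eur. Math. Soc. 12 (2010), 1331--1345.

\bibitem[FLX]{FLX} J. Fang, Y. Lan and J. Xiao, Lie algebras arising
from two-periodic projective complex and derived categories,
arXiv:2305.06664.

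\bibitem[Fu]{Fu} C. Fu, On root categories of finite-dimensional
algebras, arXiv:1103.3335.

\bibitem[Ga]{Ga} P. Gabriel, Unzerlegbare Darstellungen I,
Manuscripta Math. 6 (1972), 71--103.

\bibitem[Hu]{Hu} J. E. Humphreys, Introduction to Lie algebras and
representation theory, Graduate Texts in Math. 9, Springer, 1972.

\bibitem[Ig]{Ig} K. Igusa, Notes on the no loops conjecture, J. Pure
Appl. Algebra 69 (1990), 161--176.

\bibitem[JM]{JM} J. A. Jim\'enez Gonz\'alez and A. Mr\'oz, A graph
theoretic model for the derived categories of gentle algebras and
their homological bilinear forms, arXiv:2407.04817.

\bibitem[Kac]{Kac} V. G. Kac, Infinite root systems, representations
of graphs and invariant theory, Invent. Math. 56 (1980), 57--92.

\bibitem[PX]{PX} L. Peng and J. Xiao, Triangulated categories and
Kac--Moody algebras, Invent. Math. 140 (2000), 563--603.

\bibitem[Rie]{Rie} Ch. Riedtmann, Lie algebras generated by
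indecomposables, J. Algebra 170 (1994), 526--546.

\bibitem[Rin]{Rin} C. M. Ringel, Hall algebras and quantum groups,
Invent. Math. 101 (1990), 583--591.

\bibitem[XXZ]{XXZ} J. Xiao, F. Xu and G. Zhang, Derived categories
and Lie algebras, arXiv:math/0604564.

\end{thebibliography}

\end{document}
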